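\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[On Extremal Pairs of Hypergraphs]{On Extremal Pairs of Hypergraphs for Packings and Common Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how little and how much two $k$-uniform hypergraphs on $n$ vertices can be made to overlap. For odd $k$ we show that the least total number of edges in two hypergraphs that do not pack has order $n^{(k^2+1)/(2k)}$. This closes the gap left by Konarski, Wo\'zniak and \.Zak in a problem of Naroski. More generally, we find the packing threshold up to a constant factor for every $k$ and every bound on the size of one of the hypergraphs. The same method gives the exponent in a decomposition problem of Chung, Erd\H{o}s and Graham.
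\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Packings}

Two graphs on $n$ vertices \emph{pack} if they have edge-disjoint copies in $K_n$. This means that one is a subgraph of the complement of the other, so packing theorems are Tur\'an-type theorems for spanning subgraphs. Sauer and Spencer~\cite{SS} and Bollob\'as and Eldridge~\cite{BE} proved that two graphs with at most $\lceil 3n/2\rceil-2$ edges in total pack. A spanning star and a smallest graph without isolated vertices show that this is best possible.

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices. Two $k$-graphs $H_1$ and $H_2$ on $n$ vertices pack if some bijection $V(H_1)\to V(H_2)$ maps no edge onto an edge. Throughout, $k\ge2$ is fixed, $n$ is large, and implicit constants depend only on $k$.

Much of the literature concerns conditions on the degrees, see \cite{RRT,Conlon,LS} for hypergraphs and \cite{LY} for recent progress on graphs. Here only the numbers of edges are restricted. In~\cite{Naroski} Naroski introduced the least total number $m_k(n)$ of edges in two $k$-graphs on $n$ vertices that do not pack. A random bijection shows that
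\begin{equation}\label{eq:product}
H_1\text{ and }H_2\text{ pack whenever } e(H_1)e(H_2)<\binom nk ,
\end{equation}
and hence $m_k(n)=\Omega(n^{k/2})$. Naroski conjectured that $m_k(n)=\Theta(n^{k-1})$. Konarski, Wo\'zniak and \.Zak~\cite{KWZ} disproved this. They showed that $m_k(n)=\Theta(n^{k/2})$ for even $k$, while for odd $k$ they obtained
\[
\Omega\big(n^{k/2}\big)\le m_k(n)\le O\big(n^{(k^2-k-1)/(2k-3)}\big).
\]
To our knowledge the exponent has remained unknown for every odd $k\ge3$. We determine the order of magnitude.

\begin{theorem}\label{thm:odd}
For every odd $k\ge3$,
\[
m_k(n)=\Theta\big(n^{(k^2+1)/(2k)}\big).
\]
\end{theorem}

Thus $m_3(n)=\Theta(n^{5/3})$, and for odd $k\ge5$ both of the earlier bounds are improved by a power of $n$.

We obtain Theorem~\ref{thm:odd} from a result on hypergraphs of arbitrary, possibly different, sizes. Let $p_k(n,m)$ be the least number of edges in a $k$-graph on $n$ vertices that fails to pack with some $k$-graph on $n$ vertices with at most $m$ edges. In terms of extremal numbers,
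\[
\max\big\{\ex(n,F): |V(F)|=n,\ 1\le e(F)\le m\big\}=\binom nk-p_k(n,m).
\]
For graphs this question goes back to Bollob\'as and Eldridge~\cite{BE}. Brandt~\cite{Brandt} proved that $p_2(n,\alpha n)$ has order $n^{3/2}/\sqrt\alpha$ for fixed $\alpha<1/2$.

For an integer $m$ with $1\le m<n$ put
\[
g(m)=n^{k-1}\min\Big\{\frac{n}{m^{1-1/k}},\ \max\{n-km,1\}\Big\}.
\]
For a real number $m=an^j$, where $j\in\{1,\dots,k-1\}$ and $1\le a\le n$, put
\[
g(m)=n^{k-j-1}\min\Big\{\frac{n}{a^{1-1/(k-j)}},\ \Big(\frac na\Big)^{1+1/j}\Big\}.
\]
If $m=n^j$ has two such representations, both give $g(m)=n^{k-j}$.

\begin{theorem}\label{thm:all}
For every $k\ge2$ we have $p_k(n,m)=\Theta(g(m))$, uniformly for all $m$ for which $g(m)$ is defined.
\end{theorem}

For $k=3$, Theorem~\ref{thm:all} says that $p_3(n,m)$ has order
\[
\begin{cases}
n^3m^{-2/3}, & 1\le m\le n/4,\\
n^{5/2}m^{-1/2}, & n/3\le m\le n^{5/3},\\
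n^5m^{-2}, & n^{5/3}\le m\le n^2,\\
n, & n^2\le m\le n^{7/3},\\
n^{9/2}m^{-3/2}, & n^{7/3}\le m\le n^3.
\end{cases}
\]
It also describes the drop from $n^{7/3}$ to $n^2$ as $m$ approaches $n/3$.

Our approach comes from the work of Glebov, Person and Weps~\cite{GPW} on the extremal number of Hamiltonian cycles. They remove exceptional vertices one at a time until a degree condition holds, and bound the number of removals by counting non-edges. The exceptional vertices are then embedded first, with the help of \emph{good} tuples that leave room for the rest of the embedding. Alon and Yuster~\cite{AY} also place vertices of high degree first when they pack sparse graphs.

In our setting both hypergraphs have exceptional vertices, their number may be a power of $n$, and placing one of them may create others. We therefore carry out the removal on both sides at once and at random, and we finish with the local lemma instead of absorption. The weights we use are of the kind introduced by Erd\H{o}s and Selfridge~\cite{ESel}. An adaptive random phase followed by the local lemma appears in the work of Beck~\cite{Beck}.

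\subsection{Common Subgraphs}

At the other extreme one can try to make the overlap large. Let $\omega(H_1,H_2)$ be the largest number of edges in a common subgraph of $H_1$ and $H_2$. Let $U_k(n)$ be the least $u$ such that any two $k$-graphs on $n$ vertices with equally many edges have edge partitions into at most $u$ parts each, with corresponding parts isomorphic.

This notion was suggested by Ulam, and Chung, Erd\H{o}s, Graham, Ulam and Yao~\cite{CEGUY} showed that $U_2(n)\sim 2n/3$. In~\cite{CEG} Chung, Erd\H{o}s and Graham proved that $U_k(n)=\Theta(n^{k/2})$ for even $k$, and that $U_3(n)$ is within a logarithmic factor of $n^{4/3}$. For odd $k\ge5$ they placed the exponent between $(k-1)^2/(2k-3)$ and $k/2$. The problem is also recorded in~\cite{CG}. We prove the following bounds.

\begin{theorem}\label{thm:U}
For every odd $k\ge3$,
\[
\Omega\Big(\frac{n^{(k^2-1)/(2k)}}{(\log n)^{(k+1)/(2k)}}\Big)\le U_k(n)\le O\big(n^{(k^2-1)/(2k)}\big).
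\]
\end{theorem}

This settles the exponent, but it leaves a factor smaller than $\log n$ undetermined. The upper bound can also be deduced from the sunflower theorem of Brada\v{c}, Buci\'c and Sudakov~\cite{BBS}. We give a short direct proof.

\section{Proofs}

\subsection{Outline of the Proofs}

In this section $H_1$ and $H_2$ are $k$-graphs on disjoint vertex sets $V_1$ and $V_2$ of size $n\ge4k$, with $e_1$ and $e_2$ edges. We fix positive integers $s_1,s_2$ with
\[
s_1+s_2=k+1,
\]
and we set
\[
c=\frac1{16k^2\,k!\,4^k}.
\]

A \emph{placement} is a matching in the complete bipartite graph between $V_1$ and $V_2$. We call its elements \emph{pairs}. A \emph{conflict} is a placement of $k$ pairs that matches an edge of $H_1$ with an edge of $H_2$. There are $k!\,e_1e_2$ conflicts. The conflicts contained in a perfect placement $\pi$ correspond one-to-one to the edges of $H_1$ that $\pi$ maps onto edges of $H_2$. So $H_1$ and $H_2$ pack if and only if some perfect placement contains no conflict.

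Given a placement $M$, a conflict $B$ is \emph{alive} if $M\cup B$ is a placement. Its \emph{weight} is
\[
w_M(B)=\begin{cases}(2/n)^{|B\setminus M|}&\text{if $B$ is alive,}\\ 0&\text{otherwise.}\end{cases}
\]
The \emph{load} of an unmatched vertex $v\in V_1\cup V_2$ is the total weight of the conflicts covering $v$. We call $v$ \emph{heavy} if its load exceeds $1/(8k)$.

A set $X\subseteq V_i$ is \emph{good} if every edge of $H_i$ has fewer than $s_i$ vertices in $X$. We write $N_i(X)$ for the set of $y\in V_i\setminus X$ such that some edge of $H_i$ contains $y$ and $s_i-1$ vertices of $X$. If $X$ is good and $y\notin N_i(X)$, then $X\cup\{y\}$ is good.

\medskip
\noindent\textbf{The steps of the argument:}
\begin{enumerate}
\item As long as there is a heavy vertex, we match it to a random \emph{partner} on the other side. The partners lying in $V_i$ form a set $X_i$.
\item We choose the partners so that $X_1$ and $X_2$ stay good. By Lemma~\ref{lem:split}, no conflict is completed. Lemma~\ref{lem:random} shows that this restriction is likely to leave many choices.
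\item Each step lowers the expected value of a nonnegative potential by a constant. Hence we expect only $O(e_1e_2/n^k)$ steps, see Lemma~\ref{lem:pack}.
\item Once no vertex is heavy, Lemma~\ref{lem:finish} completes the placement.
\item For Theorem~\ref{thm:U} we expose a random bijection in a similar way. If all common subgraphs are small, then few pairs reveal all its conflicts, see Lemma~\ref{lem:common}.
\end{enumerate}

\subsection{Auxiliary Lemmas}

We begin with the reason for the choice of $s_1$ and $s_2$.

\begin{lemma}\label{lem:split}
Let $X_1\subseteq V_1$ and $X_2\subseteq V_2$, and let $M$ be a placement in which every pair meets $X_1\cup X_2$. Then every conflict contained in $M$ covers at least $s_i$ vertices of $X_i$ for some $i$. In particular, if $X_1$ and $X_2$ are good, then $M$ contains no conflict.
\end{lemma}

\begin{proof}
Such a conflict covers at least $k$ vertices of $X_1\cup X_2$, whereas $(s_1-1)+(s_2-1)=k-1$. The vertices it covers in $V_i$ form an edge of $H_i$.
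\end{proof}

The sets of partners are chosen adaptively, but they satisfy the same first moment bounds as random sets.

\begin{lemma}\label{lem:random}
Suppose that a random set $X\subseteq V_i$ is built in at most $T$ steps, each adding at most one vertex. Suppose also that, given any history, each vertex is added in the next step with probability at most $2/n$. Then
\begin{itemize}
\item[(a)] the expected number of edges of $H_i$ with at least $s_i$ vertices in $X$ is at most $2^ke_i(2T/n)^{s_i}$, and
\item[(b)] $\EE|N_i(X)|\le k2^ke_i(2T/n)^{s_i-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $S\subseteq V_i$. There are at most $T^{|S|}$ ways to assign distinct steps to the vertices of $S$. For each assignment, the probability that all these vertices are added at their steps is at most $(2/n)^{|S|}$. Hence
\[
\Pr[S\subseteq X]\le(2T/n)^{|S|}.
\]
For (a), sum this over all edges $e$ and all $S\subseteq e$ of size $s_i$. For (b), sum it over all edges $e$, all $y\in e$ and all $S\subseteq e\setminus\{y\}$ of size $s_i-1$.
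\end{proof}

We use the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ESp} in the setting of Lu and Sz\'ekely~\cite{LS}, who also applied it to packings.

\begin{lemma}[\cite{ESp,LS}]\label{lem:LLL}
Let $\pi$ be a uniformly random perfect matching of a complete balanced bipartite graph. Let $B_1,\dots,B_q$ be nonempty matchings in this graph, not necessarily distinct, such that for every $i$,
\[
\sum_{j:\,V(B_j)\cap V(B_i)\ne\emptyset}\Pr[B_j\subseteq\pi]\le\frac14 .
\]
Then with positive probability $\pi$ contains none of the $B_i$.
\end{lemma}

Indeed, by~\cite{LS}, joining two events whenever their matchings share a vertex gives a negative dependency graph. The lopsided local lemma then applies with $x_j=2\Pr[B_j\subseteq\pi]$.

The next lemma plays the part of the minimum degree theorem in~\cite{GPW}.

\begin{lemma}\label{lem:finish}
Let $M$ be a placement with $|M|\le n/4$ that contains no conflict and leaves no vertex heavy. Then $H_1$ and $H_2$ pack.
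\end{lemma}

\begin{proof}
Let $\pi$ be a uniformly random perfect matching between the unmatched vertices of $V_1$ and those of $V_2$. For every alive conflict $B$, the set $B\setminus M$ is a nonempty matching on at most $2k$ unmatched vertices. Since $n-|M|-k\ge n/2$, we have
\[
\Pr[B\setminus M\subseteq\pi]\le w_M(B).
\]
All loads are at most $1/(8k)$, so for these matchings each sum in Lemma~\ref{lem:LLL} is at most $2k/(8k)=1/4$. Hence for some $\pi$ the perfect placement $M\cup\pi$ contains no conflict.
\end{proof}

We now come to our main tool.

\begin{lemma}\label{lem:pack}
Let $T$ be an integer with $1\le T\le n/4$ and $e_1e_2\le cTn^k$. Suppose that for each $i\in\{1,2\}$ at least one of the following holds:
\begin{itemize}
\item[(i)] $e_iT^{s_i-1}\le cn^{s_i}$;
\item[(ii)] $s_i=1$ and $H_i$ has at least $T$ isolated vertices.
\end{itemize}
Then $H_1$ and $H_2$ pack.
\end{lemma}

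\begin{proof}
Call the index $i$ \emph{ordinary} if it satisfies (i), and \emph{special} otherwise. We start with $M=X_1=X_2=\emptyset$ and repeat the following.

If $|M|=T$, or if $|N_i(X_i)|>n/4$ for an ordinary $i$, we stop and \emph{fail}. If not, and no vertex is heavy, we stop and \emph{succeed}. In the remaining case we perform a \emph{step}. Let $v$ be the first heavy vertex in some fixed order, and let $V_i$ be the side not containing $v$. We choose a partner $y\in V_i$ as follows.
\begin{itemize}
\item If $i$ is ordinary, then $y$ is uniformly random among the unmatched vertices of $V_i\setminus N_i(X_i)$. There are at least $n-T-n/4\ge n/2$ of these.
\item If $i$ is special, then $y$ is the first unmatched isolated vertex of $H_i$. One exists because $|M|<T$.
\end{itemize}
Then we add the pair $vy$ to $M$ and the vertex $y$ to $X_i$.

Both $X_1$ and $X_2$ stay good, so by Lemma~\ref{lem:split} the placement $M$ never contains a conflict. By Lemma~\ref{lem:finish}, it is enough to show that we succeed with positive probability.

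First we bound the number of steps. Consider the potential
\[
\Phi(M)=\sum_B|B\setminus M|\,w_M(B),
\]
where $B$ runs over all conflicts. Condition on the history before a step that matches $v$ to $y$. Conflicts that are not alive contribute $0$ both before and after the step. Let $B$ be alive, and put $r=|B\setminus M|$.

If $B$ does not cover $v$, then its term becomes $0$ if $B$ covers $y$, and is unchanged otherwise. If $B$ covers $v$, then it stays alive only if $vy\in B$. This has probability at most $2/n$; for special $i$ it is impossible, as no conflict covers an isolated vertex. So the expected new term of $B$ is at most
\[
\frac2n\,(r-1)\Big(\frac2n\Big)^{r-1}=r\,w_M(B)-w_M(B).
\]
Therefore the step decreases $\Phi$ in conditional expectation by at least the load of $v$, which exceeds $1/(8k)$.

Since $\Phi\ge0$, summing over the at most $T$ steps shows that the expected number of steps is at most
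\[
8k\,\Phi(\emptyset)=8k^2\,k!\,e_1e_2\Big(\frac2n\Big)^k\le 8k^2\,k!\,2^kcT\le\frac T8 .
\]
By Markov's inequality, we reach $|M|=T$ with probability at most $1/8$.

Next let $i$ be ordinary. The final set $X_i$ satisfies the assumptions of Lemma~\ref{lem:random}. So Markov's inequality and (i) give
\[
\Pr\Big[|N_i(X_i)|>\frac n4\Big]\le\frac4n\,k2^ke_i\Big(\frac{2T}n\Big)^{s_i-1}\le2k4^kc\le\frac18 .
\]
Altogether, we fail with probability at most $3/8$.
\end{proof}

The following lemma is the counterpart for common subgraphs. Its exposure in rounds is similar to the classical argument that bounds decision tree depth by certificate sizes, see~\cite{BdW}.

\begin{lemma}\label{lem:common}
If $T=2k^2\omega(H_1,H_2)\le n/2$, then
\[
\frac{e_1e_2}{\binom nk}\le2^k\sum_{i=1}^2e_i\Big(\frac{2T}n\Big)^{s_i}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(H_1,H_2)$, and note that no placement contains more than $\omega$ conflicts. Let $\pi$ be a uniformly random perfect placement. We reveal some of its pairs in $k$ rounds.

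Let $M$ be the set of pairs revealed before the current round. Among the alive conflicts $B\not\subseteq M$, take a maximal family such that the matchings $B\setminus M$ are pairwise vertex-disjoint. The union of this family with $M$ is a placement, so the family has at most $\omega$ members. Thus the set $W$ of vertices covered by these matchings $B\setminus M$ has size at most $2k\omega$. We go through $W$, and for each vertex whose pair is still unknown we reveal its partner in $\pi$. If this partner lies in $V_i$, we add it to $X_i$.

Consider a conflict $B\subseteq\pi$ with $B\not\subseteq M$. It is alive, so by maximality $B\setminus M$ covers a vertex of $W$. Hence the round reveals a new pair of $B$. After $k$ rounds, all conflicts in $\pi$ are completely revealed. By Lemma~\ref{lem:split}, each of them uses, for some $i$, an edge of $H_i$ with at least $s_i$ vertices in $X_i$. Distinct conflicts in $\pi$ use distinct edges.

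At most $T$ pairs are revealed, and each new partner is uniform among at least $n-T\ge n/2$ vertices. So Lemma~\ref{lem:random}(a) applies to $X_1$ and $X_2$. As the expected number of conflicts in $\pi$ is $e_1e_2/\binom nk$, the lemma follows.
\end{proof}

Our last lemma supplies pairs that do not pack. Pairs of this kind, in which complete links are set against a covering, are already used in~\cite{KWZ}. We need them for every value of $s$. Put $L=(4k)^k$.

\begin{lemma}\label{lem:example}
For every $s\in\{1,\dots,k\}$ and every real $\rho$ with $1\le\rho\le n$, there are $k$-graphs $F$ and $G$ on $n$ vertices that do not pack and satisfy
\[
e(F)\le L\rho^sn^{k-s}\qquad\text{and}\qquad e(G)\le L\,n^s/\rho^{s-1}.
\]
\end{lemma}

\begin{proof}
Let $r=\min\{\lfloor\rho\rfloor,\lfloor n/k\rfloor\}$, so that $\rho/(2k)\le r\le\rho$. Let $t=(s-1)r+1$, and note that $t\le kr\le n$. The edges of $F$ are all $k$-sets with at least $s$ vertices in a fixed set $A$ of size $t$. Then
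\[
e(F)\le t^sn^{k-s}\le L\rho^sn^{k-s}.
\]
To define $G$, split the vertices into $r$ classes of size at most $2n/r$. For every $s$-set inside a class, choose one $k$-set containing it as an edge. Then
\[
e(G)\le r(2n/r)^s\le Ln^s/\rho^{s-1}.
\]
Every bijection sends some $s$ vertices of $A$ into one class. Their images lie in an edge of $G$, and the preimage of this edge is an edge of $F$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:odd}, Theorem~\ref{thm:all} and Theorem~\ref{thm:U}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We start with the lower bound. Write $m=an^j$ as in the definition of $g$, taking $j=0$ and $a=m$ if $m<n$. Put
\[
s_1=j+1,\qquad s_2=k-j,\qquad b=\frac{g(m)}{n^{s_2-1}},\qquad h=\frac{ab}n .
\]
In all cases $b\le n/a^{1-1/s_2}$, which gives
\begin{equation}\label{eq:h1}
h\le a^{1/s_2}\le n\qquad\text{and}\qquad bh^{s_2-1}\le n .
\end{equation}
If $j\ge1$, then also $b\le(n/a)^{1+1/j}$, which gives
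\begin{equation}\label{eq:h2}
ah^j\le n .
\end{equation}

Let $K=1/c+k^k$. Suppose that $H_1$ has $e_1\le m$ edges and that $H_2$ has $e_2\le(c/K)g(m)$ edges. We show that they pack. By~\eqref{eq:product} we may assume that $e_1e_2\ge\binom nk\ge(n/k)^k$. Then
\[
1\le T:=\Big\lceil\frac{e_1e_2}{cn^k}\Big\rceil\le K\,\frac{e_1e_2}{n^k}\le ch\le\frac n4 .
\]
We check the remaining assumptions of Lemma~\ref{lem:pack}. By~\eqref{eq:h1},
\[
e_2T^{s_2-1}\le c\,b\,n^{s_2-1}h^{s_2-1}\le cn^{s_2},
\]
so (i) holds for $H_2$. If $j\ge1$, then by~\eqref{eq:h2},
\[
e_1T^{s_1-1}\le an^j(ch)^j\le cn^{s_1},
\]
so (i) holds for $H_1$. If $j=0$, then $h\le b$, and so $1\le T\le cb$. In particular $b>1$, and the definition of $g$ yields $b\le n-km$. Hence $H_1$ has at least $n-km\ge T$ isolated vertices, and (ii) holds for $H_1$. Thus $H_1$ and $H_2$ pack, and $p_k(n,m)>(c/K)g(m)$.

We turn to the upper bound. On $[n,n^k]$ the function $g$ is continuous, and piecewise it is a multiple of a power of $m$ with exponent in $[-2,0]$. Therefore
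\begin{equation}\label{eq:mono}
m^2g(m)\text{ is nondecreasing on }[n,n^k].
\end{equation}
There are three ranges of $m$.

\medskip
\noindent\emph{Case 1} ($m\ge Ln$). Write $m/L=an^j$ with $1\le j\le k-1$ and $1\le a\le n$. Lemma~\ref{lem:example} with $s=k-j$ and $\rho=a^{1/s}$ gives a pair with
\[
e(F)\le m\qquad\text{and}\qquad e(G)\le Ln^{k-j}/a^{1-1/(k-j)} .
\]
With $s=j+1$ and $\rho=(n/a)^{1/j}$ it gives a pair with
\[
e(G)\le m\qquad\text{and}\qquad e(F)\le Ln^{k-j-1}(n/a)^{1+1/j}.
\]
Hence $p_k(n,m)\le Lg(m/L)\le L^3g(m)$, by~\eqref{eq:mono}.

\medskip
\noindent\emph{Case 2} ($n/k\le m<Ln$). Take a $k$-graph with $\lceil n/k\rceil\le m$ edges and no isolated vertex. It does not pack with the $k$-graph of all $k$-sets through one vertex, so $p_k(n,m)\le n^{k-1}$. On the other hand, $g(m)=n^{k-1}$ for $m\le n$, and $g(m)\ge n^{k-1}/L^2$ for $m>n$ by~\eqref{eq:mono}.

\medskip
\noindent\emph{Case 3} ($m<n/k$). A $k$-graph consisting of $m$ disjoint edges has $z=n-km\ge1$ isolated vertices. It does not pack with the $k$-graph of all $k$-sets meeting a fixed set of $z+1$ vertices. So $p_k(n,m)\le2zn^{k-1}$.

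It remains to see that $p_k(n,m)\le L^2n^k/m^{1-1/k}$. For $m\ge L$ this is Lemma~\ref{lem:example} with $s=k$ and $\rho=(m/L)^{1/k}$. For $m<L$ it follows from $p_k(n,m)\le\binom nk$.
\end{proof}

For the other two theorems we write $k=2j+1$ and
\[
Q=n^{(k^2+1)/(2k)}=an^j,\qquad\text{where } a=n^{(j+1)/k}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Since $k-j=j+1$, we have
\[
\frac n{a^{1-1/(k-j)}}=n^{1-j/k}=a\qquad\text{and}\qquad\Big(\frac na\Big)^{1+1/j}=\big(n^{j/k}\big)^{(j+1)/j}=a .
\]
So $g(Q)=Q$, and Theorem~\ref{thm:all} gives $p_k(n,Q)=\Theta(Q)$. The theorem now follows from
\[
\min\{Q,\,p_k(n,Q)\}\le m_k(n)\le Q+p_k(n,Q). \qedhere
\]
\end{proof}

The same argument with $m=n^{k/2}$ recovers the result of~\cite{KWZ} for even $k$.

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $H_1$ and $H_2$ have $m\ge1$ edges each. We claim that
\begin{equation}\label{eq:omega}
\omega(H_1,H_2)=\Omega\Big(\max\Big\{\frac{m^2}{n^k},\ \Big(\frac m{n^j}\Big)^{1/(j+1)}\Big\}\Big).
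\end{equation}
The first bound comes from a random bijection. For the second, let $T=2k^2\omega(H_1,H_2)$. If $T>n/2$, the bound holds because $m/n^j\le n^{j+1}$. Otherwise Lemma~\ref{lem:common} with $s_1=s_2=j+1$ gives
\[
m^2/n^k\le2^{k+1}m(2T/n)^{j+1},
\]
and so $T^{j+1}=\Omega(m/n^j)$. This proves~\eqref{eq:omega}.

Now remove a largest common subgraph from both $k$-graphs repeatedly, until no edge is left. Let $x$ be a power of $2$. By~\eqref{eq:omega}, the number of removals made while the number of edges lies in $[x,2x)$ is at most
\[
1+O\Big(\min\big\{n^k/x,\ (nx)^{j/(j+1)}\big\}\Big).
\]
Both terms of the minimum equal $n^{(k^2-1)/(2k)}$ at $x=Q$. Summing the first over $x\ge Q$ and the second over $x<Q$ gives two geometric series. Hence $U_k(n)=O(n^{(k^2-1)/(2k)}+\log n)$, which is the upper bound.

For the lower bound let $t=\lceil(n\log n)^{1/k}\rceil$. Let $H_1$ consist of all $k$-sets with at least $j+1$ vertices in a fixed $t$-set. It has $m=\Theta(t^{j+1}n^j)$ edges. Let $H_2$ be a uniformly random $k$-graph with $m$ edges. For a $t$-set $W$, let $Z_W$ count the edges of $H_2$ with at least $j+1$ vertices in $W$. Then $\omega(H_1,H_2)=\max_WZ_W$, and each $Z_W$ is hypergeometric with mean
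\[
\mu=m^2\Big/\binom nk=\Theta(t^{k+1}/n)=\Theta(t\log n).
\]
Chernoff's inequality \cite[Corollary~2.4 and Theorem~2.10]{JLR} states that $\Pr[Z_W\ge x]\le e^{-x}$ for $x\ge7\mu$. Take $x=\max\{7\mu,2t\log n\}$. A union bound over the at most $n^t$ sets $W$ shows that $\omega(H_1,H_2)=O(t\log n)$ for some $H_2$. Consequently
\[
U_k(n)\ge\frac m{\omega(H_1,H_2)}=\Omega\Big(\frac{t^jn^j}{\log n}\Big)=\Omega\Big(\frac{n^{(k^2-1)/(2k)}}{(\log n)^{(k+1)/(2k)}}\Big). \qedhere
\]
\end{proof}

\section{Concluding Remarks}

We have not determined the constant in Theorem~\ref{thm:odd}. For $k=3$ and $s=2$, the pairs inside each class in Lemma~\ref{lem:example} can be covered by an optimal system of triples~\cite{FH}. If $r$ and $n/r$ tend to infinity, then $e(F)\sim r^2n/2$ and $e(G)\sim n^2/(6r)$. The choice $r\sim(n/6)^{1/3}$ proves the upper bound in the following conjecture. The lower bound is open.

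\begin{conj}
$m_3(n)=\big((3/32)^{1/3}+o(1)\big)\,n^{5/3}$.
\end{conj}

Bollob\'as and Eldridge~\cite{BE} were motivated by the complexity of graph properties, and Theorem~\ref{thm:odd} has a consequence of this kind. Consider a nontrivial increasing property of $k$-graphs on $n$ vertices that is invariant under isomorphism. A minimal $k$-graph with the property does not pack with the complement of a maximal $k$-graph without it, so one of these two has at least $m_k(n)/2$ edges. For odd $k$, every such property therefore has sensitivity $\Omega(n^{(k^2+1)/(2k)})$. This exceeds the square root of the number of variables by a power of $n$.

Finally, it would be interesting to find the correct logarithmic factor in Theorem~\ref{thm:U}, already for $k=3$.

\begin{thebibliography}{99}

\bibitem{AY} N.~Alon and R.~Yuster, \emph{The Tur\'an number of sparse spanning graphs}, J. Combin. Theory Ser.~B \textbf{103} (2013), 337--343.

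\bibitem{Beck} J.~Beck, \emph{An algorithmic approach to the Lov\'asz local lemma.~I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

\bibitem{BE} B.~Bollob\'as and S.~E. Eldridge, \emph{Packings of graphs and applications to computational complexity}, J. Combin. Theory Ser.~B \textbf{25} (1978), 105--124.

\bibitem{BBS} D.~Brada\v{c}, M.~Buci\'c and B.~Sudakov, \emph{Tur\'an numbers of sunflowers}, Proc. Amer. Math. Soc. \textbf{151} (2023), 961--975.

\bibitem{Brandt} S.~Brandt, \emph{An extremal result for subgraphs with few edges}, J. Combin. Theory Ser.~B \textbf{64} (1995), 288--299.

\bibitem{BdW} H.~Buhrman and R.~de Wolf, \emph{Complexity measures and decision tree complexity: a survey}, Theoret. Comput. Sci. \textbf{288} (2002), 21--43.

\bibitem{CEG} F.~R.~K. Chung, P.~Erd\H{o}s and R.~L. Graham, \emph{Minimal decompositions of hypergraphs into mutually isomorphic subhypergraphs}, J. Combin. Theory Ser.~A \textbf{32} (1982), 241--251.

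\bibitem{CEGUY} F.~R.~K. Chung, P.~Erd\H{o}s, R.~L. Graham, S.~M. Ulam and F.~F. Yao, \emph{Minimal decompositions of two graphs into pairwise isomorphic subgraphs}, Congr. Numer. \textbf{23} (1979), 3--18.

\bibitem{CG} F.~Chung and R.~Graham, \emph{Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A~K Peters, 1998.

\bibitem{Conlon} D.~Conlon, \emph{Hypergraph packing and sparse bipartite Ramsey numbers}, Combin. Probab. Comput. \textbf{18} (2009), 913--923.

\bibitem{ESel} P.~Erd\H{o}s and J.~L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser.~A \textbf{14} (1973), 298--301.

\bibitem{ESp} P.~Erd\H{o}s and J.~Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem{FH} M.~K. Fort, Jr. and G.~A. Hedlund, \emph{Minimal coverings of pairs by triples}, Pacific J. Math. \textbf{8} (1958), 709--719.

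\bibitem{GPW} R.~Glebov, Y.~Person and W.~Weps, \emph{On extremal hypergraphs for Hamiltonian cycles}, European J. Combin. \textbf{33} (2012), 544--555.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KWZ} J.~Konarski, M.~Wo\'zniak and A.~\.Zak, \emph{A note on packing of uniform hypergraphs}, Discuss. Math. Graph Theory \textbf{42} (2022).

\bibitem{LY} J.~Lin and H.~Yang, \emph{Packing sufficiently large graphs with one bounded maximum degree}, arXiv:2612.05794 (2026).

\bibitem{LS} L.~Lu and L.~Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

\bibitem{Naroski} P.~Naroski, \emph{Packing of nonuniform hypergraphs -- product and sum of sizes conditions}, Discuss. Math. Graph Theory \textbf{29} (2009), 651--656.

\bibitem{RRT} V.~R\"odl, A.~Ruci\'nski and A.~Taraz, \emph{Hypergraph packing and graph embedding}, Combin. Probab. Comput. \textbf{8} (1999), 363--376.

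\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser.~B \textbf{25} (1978), 295--302.

\end{thebibliography}

\end{document}
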